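\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\TT{{\mathbb T}}
\def\GG{{\mathbb G}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}
\def\ot{\otimes}
\def\ep{\epsilon}
\def\pa{\partial}
\def\wt{\widetilde}
\def\dCx{\RR\underline{Cplx}}
\def\dPf{\RR\underline{Perf}}
\def\Vgr{\underline{Vect}^{\mathrm{gr}}}
\def\Map{\mathbf{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\title{Shifted Poisson structures on moduli spaces of complexes\\ via scaling the differential}
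\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hua and Polishchuk that the moduli stack of complexes of vector bundles on a Calabi-Yau $d$-fold is a Lagrangian correspondence between the stacks of perfect complexes and of graded vector bundles, and hence is $(1-d)$-shifted Poisson. By scaling the differential we reduce both the isotropy and the non-degeneracy to complexes of vector spaces with zero differential. The same argument shows that the universal Lagrangian structure is unique, which answers a question of Hua and Polishchuk.
\end{abstract}

\section{Introduction}

Derived algebraic geometry traces many symplectic and Poisson structures on moduli spaces back to a few universal ones. The basic example is the $2$-shifted symplectic form of Pantev-To\"en-Vaqui\'e-Vezzosi \cite{PTVV} on the stack $\dPf$ of perfect complexes. It induces a $(2-d)$-shifted symplectic form on $\dPf(X)$ for every smooth projective Calabi-Yau $d$-fold $X$.

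This paper is about the Poisson counterpart found by Hua and Polishchuk. Let $\dCx(X)$ be the derived stack of bounded complexes of vector bundles on $X$, taken up to chain isomorphism. The main theorem of \cite{HP1} states that the morphism
\[
\dCx(X)\to\dPf(X)\times\RR\Vgr(X),
\]
which records the quasi-isomorphism type and the terms of a complex, has a Lagrangian structure. As a consequence, $\dCx(X)$ is $(1-d)$-shifted Poisson. Our goal is a more elementary proof of this result (see Theorem \ref{main}).

The substance of the theorem is the universal case, in which $X$ is a point. We know of two approaches to it. In \cite{HP1}, algebraicity comes from Lurie's representability criterion, isotropy from the additivity of the categorical Chern character, and non-degeneracy from a Hochschild description of the tangent complex and the trace formula for the symplectic form. The second approach, suggested by Safronov, is carried out in \cite[Sec.\ 2, App.\ A]{HP2} and extended to other symplectic targets by Kinjo-Park-Safronov \cite{KPS}. One identifies complexes with maps $[\mathbb A^1/\GG_m]\to\dPf$, applies the representability theorem of \cite{HLP}, constructs a non-degenerate boundary structure on $[\mathbb A^1/\GG_m]$, and invokes the AKSZ theorem for sources with boundary. Closely related correspondences were obtained from relative Calabi-Yau structures by Brav-Dyckerhoff \cite{BD}.

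We use none of these tools. Each component of $\dCx$ is a quotient $[Z/G]$, where $Z$ is the affine derived scheme of differentials on a graded vector space $V$ and $G=\prod_i GL(V^i)$. A \emph{central} one-parameter subgroup of $G$ scales the differential, and this has two consequences. First, invariant forms cannot involve the coordinates on $Z$, so isotropy can be checked at the zero differential, where it is a tautology. Second, the degeneracy locus is a closed cone, so non-degeneracy can be checked at the same point, where it is linear algebra. No formula for the symplectic form is needed. We also find that the space of Lagrangian structures in the universal case is contractible, which settles the question in \cite[Remark 3.12]{HP1}.

The individual ingredients have earlier sources. The scheme $Z$ is a graded version of the derived space of actions of Ciocan-Fontanine and Kapranov \cite{CK}. Counting weights of a contracting one-parameter subgroup is a standard way to compute the Hodge cohomology of quotient stacks (see \cite{Te}, \cite{KP}), and the same scaling underlies the use of $[\mathbb A^1/\GG_m]$ in Safronov's approach. The final piece of linear algebra is the one for parabolic subalgebras that appears in \cite{Sa} and \cite{HP1}.

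As in the earlier proofs, we quote the existence of $\dPf(X)$ and of the symplectic form on $\dPf$, transgression along $X$, and the passage from Lagrangian to Poisson structures. These general results are stated in Sections \ref{sec-def} and \ref{sec-recall}. No result of \cite{HP1}, \cite{HP2} or \cite{KPS} is used in our proof.

\section{Moduli space of complexes as a quotient stack}

In this section we fix notation and write down equations for $\dCx$. We then read off its algebraicity and its tangent space at a complex with zero differential.

\subsection{Complexes and perfect complexes}\label{sec-def}

We work over a field $k$ of characteristic zero. Derived affine schemes are spectra of non-positively graded commutative dg-algebras, internal differentials are denoted by $\pa$, and all functors on sheaves are derived. We call a derived stack \emph{Artin} if it is locally geometric and locally of finite presentation. We write $F(X)$ for the derived mapping stack $\Map(X,F)$, and $\RR\Vgr(X)$ in the case $F=\Vgr$.

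We need the following facts from \cite[Sec.\ 3]{TV}. For $X$ smooth and projective, $\dPf(X)$ is Artin, and vector bundles form an open substack of it. The tangent complex of $\dPf$ at $E$ is $\RR\Hom(E,E)[1]$. The total space of a perfect complex on an Artin stack is Artin; hence so is the derived zero locus of any section.

Let us recall the definition of $\dCx$. Set $\Lambda=k[\ep]/(\ep^2)$, where $\ep$ has weight $1$ and degree $1$. A \emph{graded mixed} module over $A$ is a weight-graded dg-module $E=\bigoplus_i E(i)$ over $A\ot\Lambda$, and equivalences are weightwise quasi-isomorphisms (see \cite[Sec.\ 1]{CPTVV}). Then $\dCx(A)$ is the space of those $E$ for which every $E(i)[i]$ is a vector bundle on $\Spec A$, zero for almost all $i$. (The shift by $i$, which makes $\ep$ a map of vector bundles, is implicit in \cite{HP1}.) There are morphisms
\[
q:\dCx\to\dPf,\qquad p:\dCx\to\Vgr,\qquad z:\Vgr\to\dCx .
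\]
Here $p$ forgets $\ep$, its section $z$ sets $\ep=0$, and $q$ takes the total complex
\begin{equation}\label{tot}
|E|=\Bigl(\bigoplus_{i<0}E(i)\oplus\prod_{i\ge0}E(i),\ \pa+\ep\Bigr).
\end{equation}
We put $s=q\circ z$.

Let $V$ be a finite dimensional graded vector space, with $V^i$ placed in weight $i$ and degree $i$. Set
\[
G=\prod_i GL(V^i),\qquad \fg=\End(V)=\bigoplus_j\fg^j,\qquad \fg^j=\bigoplus_i\Hom(V^i,V^{i+j}).
\]
Thus $\fg^j$ has weight $j$ and degree $j$, and $\fg^0$ is the Lie algebra of $G$. The stack $\Vgr$ is the disjoint union of the stacks $BG$ over all isomorphism classes of $V$. Accordingly, $\dCx$ is the disjoint union of the stacks $\cC=p^{-1}(BG)$. We denote by $o\in\cC(k)$ the complex $V$ with zero differential.

\subsection{The derived variety of complexes}

Let $B$ be the free graded commutative algebra on the matrix entries of elements $\delta_j\in B\ot\fg^j$, $j\geq1$, of total degree $1$. So $B$ has finitely many generators, and the entries of $\delta_j$ have degree $1-j$. Define a differential on $B$ by
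\begin{equation}\label{MC}
\pa\delta_j=-\sum_{a+b=j}\delta_a\delta_b .
\end{equation}
In terms of $\delta=\sum_j\delta_j$ this reads $\pa\delta=-\delta^2$, which makes $\pa^2=0$ clear. The group $G$ acts on $Z=\Spec B$ by conjugation. The truncation of $Z$ is the usual variety of complexes $\{\delta_1\in\fg^1:\delta_1^2=0\}$.

\begin{prop}\label{quot}
There is an equivalence $\cC\simeq[Z/G]$ over $BG$, under which $z$ is given by the origin $\delta=0$. The composition $Z\to\cC\to\dPf$ classifies the $B$-module $(B\ot V,\pa+\delta)$.
\end{prop}

\begin{proof}
The $A$-points of the fiber of $p$ over $V$ form the space of $\Lambda$-module structures on the graded $A$-module $A\ot V$. By the universal property of endomorphism algebras \cite[Sec.\ 4.7.1]{Lu}, this is the space of maps $\Lambda\to A\ot\fg$ of weight-graded associative dg-algebras. We compute it using the cofibrant algebra
\[
\wt\Lambda=k\langle e_1,e_2,\ldots\rangle,\qquad \pa e_j=-\sum_{a+b=j}e_ae_b,
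\]
where $e_j$ has weight $j$ and degree $1$. Label a monomial $e_{j_1}\cdots e_{j_r}$ of weight $n$ by the set of proper partial sums of $(j_1,\ldots,j_r)$. This identifies the weight $n$ part of $\wt\Lambda$, up to shift, with the augmented cochain complex of the simplex with vertices $1,\ldots,n-1$. It is therefore acyclic for $n\geq2$. Hence the map $\wt\Lambda\to\Lambda$ sending $e_1$ to $\ep$ and the other generators to $0$ is a quasi-isomorphism.

For any commutative dg-algebra $R$ we have an equality of sets of homomorphisms
\[
\Hom(\wt\Lambda,R\ot\fg)=\Hom(B,R),
\]
since both sides consist of the solutions of \eqref{MC} with coefficients in $R$. Take $R=\Omega(\Delta^\bullet)\ot A$, where $\Omega(\Delta^n)$ is the algebra of polynomial forms on the $n$-simplex. As $\wt\Lambda$ and $B$ are cofibrant, the two resulting simplicial sets are the derived mapping spaces \cite[Sec.\ 4.8]{Hi}. So the fiber of $p$ is $Z$. This identification is functorial in $V$, and applies without change to graded vector bundles over an ordinary affine scheme, compatibly with pull-back. Since $BG$ is the colimit of the ordinary affine schemes $G^n$, we obtain $\cC\simeq[Z/G]$.

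Finally, \eqref{tot} extends to $\wt\Lambda$-modules, with $\sum_je_j$ in place of $\ep$, and still preserves equivalences. This gives the last assertion.
\end{proof}

\begin{corollary}\label{artin}
The stack $\dCx(X)$ is Artin for every smooth projective $X$.
\end{corollary}

\begin{proof}
Let $B_j\subset B$ be generated by the entries of $\delta_1,\ldots,\delta_j$, and let $F_j$ be the disjoint union over $V$ of the stacks $[\Spec B_j/G]$. The stack $F_0(X)=\RR\Vgr(X)$ is Artin, being locally a finite product of open substacks of $\dPf(X)$. By \eqref{MC}, $F_j$ is the derived zero locus of a section of the perfect complex $P_j=\cO\ot\fg^j[2]$ on $F_{j-1}$. Hence $F_j(X)$ is the derived zero locus of a section of the perfect complex $\pi_*ev^*P_j$ on $F_{j-1}(X)$, where $ev$ is the evaluation map and $\pi$ is the projection along $X$. By induction all $F_j(X)$ are Artin. Over a quasi-compact open substack of $F_0(X)$ only finitely many $V$ occur, so there $F_j(X)=\dCx(X)$ for $j\gg0$.
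\end{proof}

For a pointed Artin stack $(F,x)$, let $T(F)$ denote the graded vector space $H^*(\TT_{F,x}[-1])$. We take the origin of $Z$ and its images as base points, so that $T(\dPf)=\fg$ and $T(BG)=\fg^0$.

\begin{lemma}\label{tangent}
The map $T(s)$ is the inclusion $\fg^0\subset\fg$. The map $T(q)$ identifies $T(\cC)$ with $\fg^{\ge0}$, and $T(p)$ then becomes the projection $\fg^{\geq0}\to\fg^0$.
\end{lemma}

\begin{proof}
For an ordinary algebra $A$, the automorphism group of $A\ot V$ in the derived category of $A$ is $G(A)$, because the differential is zero. Taking $A$ to be the dual numbers gives the first claim.

The section $z$ of $p$ gives a splitting $T(\cC)=\fg^0\oplus T(Z)$, and $T(Z)=\fg^{>0}$ because \eqref{MC} has no linear terms. By a dimension count it remains to check that $T(q)$ is injective on $\fg^j$ for $j>0$. A vector $x\in\fg^j$ is represented by the point $\delta=\eta x$ of $Z$ over the square-zero extension $D=k\oplus k\eta$, where $\deg\eta=1-j$. Its image in $\dPf$ is the module $(D\ot V,\eta x)$. For $x\ne0$ the cohomology of this module has smaller dimension than $D\ot V$, so it is not the trivial deformation of $V$.
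\end{proof}

\section{Lagrangian and Poisson structures}

After recalling the general theory, we treat the universal case in Theorem \ref{universal}. The result for a Calabi-Yau variety (Theorem \ref{main}) then follows by transgression.

\subsection{Closed forms and Lagrangian structures}\label{sec-recall}

Let $F$ be an Artin stack. The space $\cA^{2,cl}(F,n)$ of closed $2$-forms of degree $n$ is obtained by the Dold-Kan construction from the complex
\begin{equation}\label{closed}
\prod_{m\geq2}\Gamma(F,\wedge^m\LL_F)[n+2-m],
\end{equation}
whose differential combines the internal and the de Rham differentials \cite[Sec.\ 1.2]{PTVV}. In particular, a morphism of stacks that induces quasi-isomorphisms on all $\Gamma(\wedge^m\LL)$ induces an equivalence on $\cA^{2,cl}(-,n)$.

Let $\omega$ be an $n$-shifted symplectic form on $Y$. An \emph{isotropic structure} on $f:F\to Y$ is a path $h$ from $0$ to $f^*\omega$ in $\cA^{2,cl}(F,n)$. It extends the map $f^*\TT_Y\to\LL_F[n]$ defined by $\omega$ to a map
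\[
\Theta_h:\operatorname{Cone}(\TT_F\to f^*\TT_Y)\to\LL_F[n],
\]
and $h$ is called \emph{Lagrangian} when $\Theta_h$ is a quasi-isomorphism \cite[Sec.\ 2.2]{PTVV}.

\begin{theorem}\label{general}
Let $f:F\to Y$ be a morphism of Artin stacks, $\omega$ an $n$-shifted symplectic form on $Y$, and $h$ a Lagrangian structure on $f$.
\begin{enumerate}
\item[(1)] {\rm(\cite[Theorem 2.5]{PTVV}, \cite[Theorem 2.10]{Ca})} Let $X$ be a smooth projective $d$-fold with a trivialization of its canonical bundle, such that $F(X)$ and $Y(X)$ are Artin. Then $\int_{[X]}ev^*\omega$ is an $(n-d)$-shifted symplectic form on $Y(X)$, and $\int_{[X]}ev^*h$ is a Lagrangian structure on $F(X)\to Y(X)$.
\item[(2)] {\rm(\cite[Lemma 2.3]{Sp}, \cite[Sec.\ 2.1, Theorem 4.22]{MS})} The stack $F$ inherits an $(n-1)$-shifted Poisson structure, both in the sense of \cite{Sp} and in the sense of \cite{CPTVV}.
\end{enumerate}
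\end{theorem}

\subsection{Lagrangian structure on $\dCx$}

Let $\kappa$ be the $2$-shifted symplectic form on $\dPf$ from \cite[Theorem 2.12]{PTVV}. As in \cite{HP1}, we consider the morphism and the closed $2$-form
\[
f=(q,p):\dCx\to Y=\dPf\times\Vgr,\qquad \omega=(\kappa,-s^*\kappa).
\]
At the point $V$ the form $\kappa$ gives a non-degenerate pairing of degree zero on $\fg$. Thus it pairs $\fg^j$ perfectly with $\fg^{-j}$ and trivially with the other summands. In particular, it is non-degenerate on $\fg^0$. By Lemma \ref{tangent}, $s^*\kappa$ is then symplectic, and hence so is $\omega$.

The following lemma is the key step.

\begin{lemma}\label{scaling}
For every $V$ the following hold.
\begin{enumerate}
\item[(1)] The map $z^*:\cA^{2,cl}(\cC,2)\to\cA^{2,cl}(BG,2)$ is an equivalence, and both spaces are discrete.
\item[(2)] A perfect complex on $\cC$ whose fiber at $o$ is acyclic is zero.
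\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda(t)\in G$ act on $V^i$ by $t^i$. Then $\lambda(t)$ acts on $\fg^j$ by $t^j$. So it acts trivially on $\fg^0$ and with strictly negative weights on all the generators of $B$.

(1) We have $\LL_{BG}=(\fg^0)^\vee[-1]$, and by Proposition \ref{quot} the relative cotangent complex of $p$ is the equivariant $B$-module $\Omega^1_B$. The triangle $p^*\LL_{BG}\to\LL_\cC\to\LL_p$ gives a finite filtration of $\wedge^m\LL_\cC$ with quotients $p^*(\wedge^{m-r}\LL_{BG})\ot\wedge^r\LL_p$, whose first step is $p^*(\wedge^m\LL_{BG})$. Since $G$ is reductive, the global sections of these quotients are
\[
\bigl(\Sym^{m-r}((\fg^0)^\vee)\ot\Omega^r_B\bigr)^G[r-m],\qquad 0\le r\le m.
\]
The subgroup $\lambda$ acts trivially on the first factor. The second factor is spanned by monomials in the generators of $B$ and their de Rham differentials, and every such monomial other than $1$ has negative weight. Hence the terms with $r>0$ vanish, and in the term with $r=0$ we can replace $B$ by $k$. In other words,
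\[
p^*:\Gamma(BG,\wedge^m\LL_{BG})=\Sym^m((\fg^0)^\vee)^G[-m]\longrightarrow\Gamma(\cC,\wedge^m\LL_\cC)
\]
is a quasi-isomorphism for all $m$. Therefore $p^*$ is an equivalence on closed forms, and so is its left inverse $z^*$. For $n=2$ the $m$-th factor of \eqref{closed} has cohomology only in degree $2m-4\geq0$, which proves discreteness.

(2) The points of the variety of complexes at which the fiber is not acyclic form a closed $G$-invariant subset. Since $\lambda(t)$ sends $\delta_1$ to $t\delta_1$, this subset is a closed cone. It does not contain the origin, so it is empty, and the perfect complex vanishes by Nakayama's lemma.
\end{proof}

\begin{theorem}\label{universal}
The space of isotropic structures on $f$ is contractible, and every isotropic structure on $f$ is Lagrangian.
\end{theorem}

\begin{proof}
We can work on one component $\cC$. Since $qz=s$ and $pz=\id$, we have
\[
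z^*f^*\omega=s^*\kappa-s^*\kappa=0.
\]
By Lemma \ref{scaling}(1), there is a path $h$ from $0$ to $f^*\omega$, and the space of such paths is contractible.

By Lemma \ref{scaling}(2), applied to the cone of $\Theta_h$, it suffices to show that $\Theta_h$ is a quasi-isomorphism at $o$. By Lemma \ref{tangent}, the map $T(f)$ is injective, with image
\[
W=\{(x,x_0): x\in\fg^{\geq0}\}\subset\fg\oplus\fg^0,
\]
where $x_0$ is the component of $x$ in $\fg^0$. So the cohomology of the source of $\Theta_h$ at $o$ is, up to shift, $(\fg\oplus\fg^0)/W$. Whatever $h$ is, $\Theta_h$ induces on it the map to $W^\vee$ given by $\omega$. Thus we have to check that $W^\perp=W$. For $(y,b)\in\fg\oplus\fg^0$ and $x\in\fg^{\geq0}$ we have
\[
\omega\bigl((y,b),(x,x_0)\bigr)=\kappa(y,x)-\kappa(b,x_0)=\kappa(y-b,x).
\]
This vanishes for all $x\in\fg^{\geq0}$ if and only if $y-b\in\fg^{>0}$, that is, if and only if $(y,b)\in W$.
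\end{proof}

\subsection{Complexes on a Calabi-Yau variety}

We now obtain \cite[Theorem 3.17]{HP1}.

\begin{theorem}\label{main}
Let $X$ be a smooth projective $d$-fold with a trivialization of its canonical bundle. Then the morphism
\[
\dCx(X)\to\dPf(X)\times\RR\Vgr(X)
\]
induced by $f$ carries a canonical Lagrangian structure with respect to the $(2-d)$-shifted symplectic form $\int_{[X]}ev^*\omega$. Consequently, $\dCx(X)$ carries a $(1-d)$-shifted Poisson structure.
\end{theorem}

\begin{proof}
The source and the target are Artin by Corollary \ref{artin} and its proof. So Theorem \ref{general}(1) applies to the Lagrangian structure of Theorem \ref{universal} and gives the first assertion. The second follows from Theorem \ref{general}(2).
\end{proof}

\begin{remark}
The construction in \cite{HP1} starts from an arbitrary path between $0$ and $f^*\omega$. Remark 3.12 of that paper asks whether the group $\pi_1(\cA^{2,cl}(\dCx,2),0)$, which measures the ambiguity, is trivial. Lemma \ref{scaling}(1) shows that it is. Hence, for every $X$, the Lagrangian and Poisson structures of \cite{HP1} do not depend on the path and agree with those of Theorem \ref{main}.
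\end{remark}

\end{document}
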